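\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmE}{Theorem E}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{M}_{0,n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\w}{\mathbf{w}}
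\newcommand{\one}{\mathbf{1}}
\newcommand{\vl}{\vec{\lambda}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}

\title[Boundary expressions of conformal block divisors]{Effective Boundary Expressions of Conformal Block Divisors on $\M$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fedorchuk asked whether every conformal block divisor on $\M$ is an effective sum of boundary divisors. We prove that it is for $\mathfrak{sl}_2$, at every level and for all weights. We also prove it for the symplectic Lie algebras at level one, which answers a question of Mukhopadhyay and completes level one in all types. In both cases we find a fixed list of tensors that is a basis of the space of coinvariants at every smooth pointed rational curve. For an arbitrary simple Lie algebra and an arbitrary level, we show that the answer is positive for all but finitely many tuples of nonzero weights. It is also positive whenever the nonzero weights take at most eight values. This last statement comes from a proof of the strong F-conjecture for divisors invariant under a Young subgroup with at most eight blocks.
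\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be the moduli space of stable $n$-pointed complex rational curves. The complement of the locus $M_{0,n}$ of smooth curves is the union of the boundary divisors $D_I=D_{I^c}$, which we index by
\[
\II_n=\{I\subseteq[n-1] \mid 2\le |I|\le n-2\}.
\]
Cavey and Genlik \cite{CG} attach to a divisor class $D$ its \emph{polytope of effective boundary expressions}
\[
Q(D)=\Big\{(a_I)\in\R_{\ge0}^{\II_n}\ \Big|\ D=\sum_{I\in\II_n}a_I[D_I]\Big\}.
\]
One says that $D$ is an \emph{effective boundary} if $Q(D)\neq\varnothing$.

Positivity of $D$ does not guarantee that this polytope has a point. The strong F-conjecture \cite[Question 0.13]{GKM} predicted that every F-nef divisor is an effective boundary. It holds for $n\le8$ \cite{FM}, but Pixton \cite{Pix} found a nef divisor on $\overline{M}_{0,12}$ with $Q(D)=\varnothing$. Alexeev \cite{Ale} has recently disproved the F-conjecture itself.

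A main source of nef divisors on $\M$ is the theory of conformal blocks. A simple Lie algebra $\g$, a level $\ell$, and dominant weights $\vl=(\lambda_1,\dots,\lambda_n)$ of level at most $\ell$ determine a globally generated vector bundle $\VV(\g,\ell,\vl)$. Its first Chern class is the \emph{conformal block divisor} $\DD(\g,\ell,\vl)$ \cite{Fak}. This paper concerns a question raised by Fedorchuk \cite[Introduction]{Fed13}:

\begin{quote}
\textit{Is the polytope $Q(D)$ nonempty for every conformal block divisor $D$?}
\end{quote}

Fedorchuk proved this in type $A$ at level one, and Cavey and Genlik computed the polytopes in that case. Mukhopadhyay \cite{Muk} treated types $B$ and $D$ and the exceptional types at level one, and left type $C$ open. At higher level, the cases known to us are those which hold for all nef divisors, such as $n\le 8$ \cite{FM} or $\lambda_1=\dots=\lambda_n$ \cite{KM}.

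We answer the question for $\mathfrak{sl}_2$ at all levels and for all $\g$ at level one. For every other pair $(\g,\ell)$, we answer it outside a finite set of tuples of nonzero weights. We do not settle the question in full; Remark \ref{rem:remaining} describes what is left.

\subsection{Main structural results}

The bundle $\VV(\g,\ell,\vl)$ is a quotient of the trivial bundle with fiber $V_{\vl}=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$. A \emph{constant frame} is a list of vectors in $V_{\vl}$ that maps to a basis of the fiber at \emph{every} point of $M_{0,n}$. The wedge product of a constant frame is a section of the determinant that vanishes only on the boundary, so its divisor is an integral point of the polytope.

\begin{ThmA}
(Theorems \ref{thm:sl2} and \ref{thm:sp}) For every $\ell\ge1$ and all weights, the bundles $\VV(\mathfrak{sl}_2,\ell,\vl)$ and $\VV(\mathfrak{sp}_{2\ell},1,\vl)$ have constant frames consisting of tensor products of weight vectors.
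\end{ThmA}

Both frames are given by explicit recursions. Our second structural result allows one to merge any set of interchangeable marked points into a single point.

\begin{ThmB}
(Theorem \ref{thm:young}) Let $[n]=C_1\sqcup\dots\sqcup C_k$, and let $D$ be an F-nef rational divisor class invariant under the permutations of each $C_j$. Then $D$ is an effective boundary if $k\le8$. For larger $k$, it is an effective boundary if its pullback to $\overline{M}_{0,k}$, by the map attaching fixed tails marked by the $C_j$, is one.
\end{ThmB}

\subsection{Main applications: conformal block divisors}

\subsubsection{The Lie algebra $\mathfrak{sl}_2$}

\begin{ThmC}
(Theorem \ref{thm:sl2}) For every level $\ell$ and all weights $\vl$, the divisor $\DD(\mathfrak{sl}_2,\ell,\vl)$ is linearly equivalent to a sum of boundary divisors with nonnegative integer coefficients.
\end{ThmC}

At level one, our expression is the one that Cavey and Genlik attach to a balanced complete bipartite graph \cite[Theorem H]{CG}.

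\subsubsection{Level one}

\begin{ThmD}
(Theorem \ref{thm:sp} and Corollary \ref{cor:levelone}) Every level-one conformal block divisor of type $C$ is linearly equivalent to a sum of boundary divisors with nonnegative integer coefficients. Consequently, for every simple Lie algebra, all level-one conformal block divisors are effective boundaries.
\end{ThmD}

\subsubsection{Arbitrary Lie algebras and levels}

\begin{ThmE}
Let $\g$ be any simple Lie algebra and $\ell$ any level.
\begin{enumerate}
\item (Theorem \ref{thm:large}) There is an integer $n_0=n_0(\g,\ell)$ such that $\DD(\g,\ell,\vl)$ is an effective boundary whenever at least $n_0$ of the $\lambda_i$ are nonzero.
\item (Corollary \ref{cor:eight}) For every $n$, the divisor $\DD(\g,\ell,\vl)$ is an effective boundary whenever the nonzero $\lambda_i$ take at most eight distinct values.
\end{enumerate}
\end{ThmE}

In part (1), if the bundle and all the weights are nonzero, we obtain an expression in which every boundary divisor has a positive coefficient.

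\subsection{Earlier work behind the proofs}

We prove Theorem A by studying symmetric polynomials that vanish when many variables coincide. Such spaces go back to Feigin and Stoyanovsky \cite{FS}, and our restriction map $\rho_i$ is a version of the Rogers--Selberg recursion for principal subspaces \cite{CLM}. Geometrically, $\rho_i$ is restriction to an exceptional divisor of a blow-up of projective space at points on a rational normal curve. Castravet and Tevelev \cite{CT} used this restriction to show that the Cox ring of such a blow-up is generated by determinants. Sturmfels and Xu \cite{SX} obtained bases of $\mathfrak{sl}_2$ conformal blocks from a toric degeneration with suitably general marked points. Here we need, and construct, bases that work for all distinct points at once.

The Pfaffian used in type $C$ is a free-fermion form of the symplectic strange duality pairing, for which see \cite{Abe}. The merging of two points in Theorem B is the ascent lemma of Fedorchuk and Mellit \cite{FM}, and the number eight comes from their computer-assisted theorem for $\overline{M}_{0,8}$. The inequality that lets us merge more points is related to Rulla's work on effective cones of symmetric quotients \cite{Rul}.

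\section{Background}

\subsection{Divisors and edge weights}

A \emph{split function} on $[n]$ is a function $f\colon 2^{[n]}\to\Q$ with $f(\varnothing)=0$ and $f(I)=f(I^c)$. We write $f(i)$ for $f(\{i\})$ and put
\[
D(f)=\sum_{i=1}^n f(i)\psi_i-\sum_{I\in\II_n}f(I)[D_I].
\]
Every rational divisor class has this form. Given weights $\w=(w_{ij})$ of any sign on the edges of the complete graph $K_n$, let $\w(\delta(I))=\sum_{i\in I,\,j\notin I}w_{ij}$. We say that $\w$ \emph{dominates} $f$ if $\w(\delta(I))\ge f(I)$ for all $I$, with equality when $|I|=1$. The following is a reformulation of Keel's relations.

\begin{lem}[{\cite[Lemma 2.3.3]{Fed14}}]\label{lem:dominate}
For $n\ge4$, the class $D(f)$ is an effective boundary if and only if some $\w$ dominates $f$. For such a $\w$,
\[
D(f)=\sum_{I\in\II_n}\big(\w(\delta(I))-f(I)\big)[D_I].
\]
\end{lem}

For disjoint sets $A,B$, put $\nabla(A,B)=f(A\cup B)-f(A)-f(B)$. A class is \emph{F-nef} if it has nonnegative degree on every one-dimensional boundary stratum. By the standard intersection formula (see \cite[\S2]{FM}), $D(f)$ is F-nef if and only if
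\begin{equation}\label{eq:F}
\nabla(A,B\cup C)\ge\nabla(A,B)+\nabla(A,C)\qquad\text{for all pairwise disjoint }A,B,C.
\end{equation}
This is an equality if one of $A$, $B$, $C$, $(A\cup B\cup C)^c$ is empty. We call $f$ F-nef if it satisfies \eqref{eq:F}.

\begin{thm}[{\cite[Theorem 1.3]{FM}}, and the earlier cases cited there]\label{thm:FM}
For $4\le n\le8$, every F-nef divisor on $\M$ is an effective boundary.
\end{thm}

\subsection{Conformal blocks}

Let $\theta$ be the highest root of $\g$, normalized by $(\theta,\theta)=2$, and let $e_\theta$ be a root vector for it. Let $P_\ell$ be the set of dominant integral weights $\mu$ with $(\mu,\theta)\le\ell$, and write $\mu^*$ for the dual weight. The conformal weight $h_\mu$ is the Casimir eigenvalue on $V_\mu$ divided by $2(\ell+h^\vee)$, where $h^\vee$ is the dual Coxeter number. Thus $h_\mu=h_{\mu^*}$, and $h_\mu>0$ for $\mu\ne0$.

The fiber of $\VV=\VV(\g,\ell,\vl)$ at a pointed curve is a space of coinvariants of the tensor product of the integrable level-$\ell$ modules generated by the $V_{\lambda_i}$. We use the following standard facts.

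\begin{enumerate}
\item[(V1)] The natural map $V_{\vl}\otimes\mathcal O_{\M}\to\VV$ is surjective. If $\lambda_i=0$, then $\VV$ is pulled back under the map forgetting $i$ \cite[\S2]{Fak}.

\item[(V2)] At the point of $M_{0,n}$ given by distinct $z_1,\dots,z_n\in\C$, the kernel of this map is
\[
\g V_{\vl}+T_z^{\ell+1}V_{\vl},\qquad T_z=\sum_{i=1}^n z_i\,e_\theta^{(i)},
\]
where $e_\theta^{(i)}$ acts on the $i$th factor \cite{FSV,Bea}; see also \cite{BGM}.

\item[(V3)] The fusion ring is a commutative ring with basis $P_\ell$ and unit the weight $0$. Its structure constants are $N_{\alpha\beta}^{\mu}=\operatorname{rk}\VV(\g,\ell,(\alpha,\beta,\mu^*))$. Let $N_I^\mu$ be the coefficient of $\mu$ in the product $\prod_{i\in I}\lambda_i$. Then $\operatorname{rk}\VV=N_{[n]}^0$. The quantum dimension is a ring homomorphism $q$ to $\R$ with $q_\mu=q_{\mu^*}>0$ for all $\mu\in P_\ell$ \cite{Bea}.

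\item[(V4)] If $R=\operatorname{rk}\VV>0$, then $\DD(\g,\ell,\vl)=R\cdot D(f)$ \cite{Fak,MOP}, where
\[
f(I)=\frac1R\sum_{\mu\in P_\ell}h_\mu\,N_I^{\mu}N_{I^c}^{\mu^*}.
\]
\end{enumerate}

The value $f(I)$ in (V4) is an average of conformal weights, and $f(i)=h_{\lambda_i}$. This function is invariant under permutations of points of equal weight, and it is F-nef by (V1).

\begin{lem}\label{lem:frame}
If $\VV(\g,\ell,\vl)$ has a constant frame, then $Q(\DD(\g,\ell,\vl))$ contains an integral point.
\end{lem}

\begin{proof}
By (V1), the vectors of the frame define sections of $\VV$ on all of $\M$. Their wedge product is a regular section of $\det\VV$ with no zero on $M_{0,n}$. Its divisor is the required point.
\end{proof}

\section{Uniform bases for spaces of symmetric polynomials}

In this section, $Z$ is a finite ordered set and $z_i$, $i\in Z$, are distinct complex numbers. We define a family of vector spaces and construct bases for them and for their duals. The indexing sets of these bases will not depend on the $z_i$.

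\subsection{The spaces $H(s)$}

For $r\in\Z$, let $\cS_r=\Sym(\C[t]_{\le r})$, so that $\cS_r=\C$ when $r<0$. The map
\[
g_1\cdots g_d\longmapsto\sum_{\pi\in S_d}g_1(t_{\pi(1)})\cdots g_d(t_{\pi(d)})
\]
identifies the degree $d$ part of $\cS_r$ with the symmetric polynomials in $d$ variables having degree at most $r$ in each. The multiplication becomes the shuffle product
\[
(P*P')(t_1,\dots,t_{d+d'})=\sum_{J\subseteq[d+d'],\ |J|=d}P(t_J)P'(t_{J^c}).
\]
Substituting $c$ for one variable is the derivation of $\cS_r$ that extends $g\mapsto g(c)$. We write $c^{(a)}$ for $a$ copies of $c$, and $u=(u_1,u_2,\dots)$ for the variables that remain after a substitution.

\begin{defn}
A \emph{datum} is a tuple $s=(r,d,L,m)$ with $r,d\in\Z$, $L\in\Z_{\ge0}$ and $m\in\{0,\dots,L\}^Z$. Let $H(s)$ be the space of $P$ in the degree $d$ part of $\cS_r$ such that
\begin{align}
P(t^{(L+1)},u)&=0,\label{eq:diag}\\
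P(z_i^{(L-m_i+1)},u)&=0\qquad\text{for all }i\in Z\label{eq:pt}
\end{align}
hold identically. A condition that needs more than $d$ variables is void. The \emph{slack} of $s$ is
\[
p(s)=L(r+2)-2d-\sum_{i\in Z}m_i.
\]
\end{defn}

We have $H(s)=\C$ if $d=0$. We have $H(s)=0$ if $d<0$, and also if $d>0$ and either $r<0$ or $L=0$. Condition \eqref{eq:pt} can be restated as follows:
\begin{equation}\label{eq:omit}
\text{each monomial of $P$ in the variables $t_j-z_i$ omits at most $L-m_i$ of them.}
\end{equation}

Four other data will be derived from $s$. In the table, $\one_I$ is the indicator vector of $I$, and $m^i$ is obtained from $m$ by replacing $m_i$ with $L-m_i$.
\[
\begin{array}{l|l|l}
\text{datum}&\text{defined when}&\text{slack}\\ \hline
s^-=(r,\ d,\ L-1,\ m-\one_{\supp m})&L\ge1&p(s)+|\supp m|-(r+2)\\
s^\sigma=(r-2,\ d-L,\ L,\ m)&L\ge1&p(s)\\
s_i^+=(r,\ d,\ L,\ m+\one_i)&m_i<L&p(s)-1\\
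s_i^\rho=(r-1,\ d-L+m_i,\ L,\ m^i)&\text{always}&p(s)
\end{array}
\]
We set $H(s_i^+)=0$ when $m_i=L$.

\subsection{Two restriction maps}

\begin{lem}\label{lem:sigma}
Let $L\ge1$. If $d\ge L$, then every $P\in H(s)$ satisfies
\begin{equation}\label{eq:factor}
P(t^{(L)},u)=U(t,u)\prod_{i\in Z}(t-z_i)^{m_i}\prod_{j=1}^{d-L}(t-u_j)^2
\end{equation}
for a polynomial $U$ with $\deg_tU\le p(s)$. For all $d$, the following hold.
\begin{enumerate}
\item If $p(s)<0$, then $H(s)=H(s^-)$.
\item If $p(s)=0$, then $\sigma(P)=U$ defines a map $\sigma\colon H(s)\to H(s^\sigma)$ with kernel $H(s^-)$. Here $\sigma=0$ when $d<L$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:omit}, the left side of \eqref{eq:factor} is divisible by $(t-z_i)^{m_i}$. Differentiate \eqref{eq:diag} with respect to $t$. By symmetry, each of the first $L+1$ partial derivatives of $P$ vanishes where the first $L+1$ variables coincide. Hence the left side of \eqref{eq:factor} is divisible by each $(t-u_j)^2$. Its degree in $t$ is at most $Lr$, which gives the bound on $U$.

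The conditions defining $H(s^-)$ are those defining $H(s)$ together with $P(t^{(L)},u)=0$. This proves (1) and identifies the kernel in (2). If $p(s)=0$, then $U$ does not involve $t$. It is symmetric, it has degree at most $r-2$ in each $u_j$, and it inherits \eqref{eq:diag} and \eqref{eq:pt} from $P$.
\end{proof}

\begin{lem}\label{lem:rho}
Let $i\in Z$ and $a=L-m_i$. The formula
\[
(\rho_iP)(u)=\frac{P(z_i^{(a)},u)}{\prod_j(u_j-z_i)}
\]
defines a map $\rho_i\colon H(s)\to H(s_i^\rho)$ with kernel $H(s_i^+)$. Here $\rho_i=0$ when $d<a$.
\end{lem}

\begin{proof}
By \eqref{eq:pt}, $\rho_iP$ is a polynomial of degree at most $r-1$ in each variable. It inherits \eqref{eq:diag} and the conditions at the points other than $z_i$. The kernel is as stated by the definition of $s_i^+$.

It remains to show that $\rho_iP$ vanishes when $m_i+1$ variables equal $z_i$. This is void unless $d\ge L+1$. Translate so that $z_i=0$, and expand $P$ in its first $L+1$ variables, with coefficients depending on the other variables $u$. By \eqref{eq:omit}, each monomial involves at least $m_i+1$ of these $L+1$ variables. The part of total degree $m_i+1$ is therefore a multiple $c(u)$ of the elementary symmetric polynomial of that degree. Setting the $L+1$ variables equal and using \eqref{eq:diag} gives $c(u)=0$. Since $c(u)=(\rho_iP)(0^{(m_i+1)},u)\prod_ju_j$, we are done.
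\end{proof}

\subsection{A basis of products}

Call $I\subseteq Z$ \emph{$r$-admissible} if $d_I=(r+2-|I|)/2$ is a nonnegative integer. For such $I$, define an element of degree $d_I$ of $\cS_r$ by
\[
G_I^r=\prod_{1\le j<k\le d_I}(t_j-t_k)^2\ \prod_{j=1}^{d_I}\prod_{i\in I}(t_j-z_i).
\]
In particular, $G_I^r=1$ when $|I|=r+2$.

\begin{defn}
Let $p(s)\ge0$ and $X\subseteq Z$. An \emph{$X$-product for $s$} is an expression $G^r_{I_1}*\dots*G^r_{I_L}$, indexed by $r$-admissible sets, such that
\[
\one_{I_1}+\dots+\one_{I_L}=m+\one_J\qquad\text{for some }J\subseteq X\text{ with }|J|=p(s).
\]
\end{defn}

An $X$-product has degree $d$. The factor $G_I^r$ vanishes if two of its variables coincide, or if one of them equals $z_i$ with $i\in I$. By the pigeonhole principle, every $X$-product lies in $H(s)$.

\begin{lem}\label{lem:lift}
\leavevmode
\begin{enumerate}
\item Let $i\notin X$, and let $P'=G^{r-1}_{I_1}*\dots*G^{r-1}_{I_L}$ be an $X$-product for $s_i^\rho$. Then $G^r_{I_1\triangle\{i\}}*\dots*G^r_{I_L\triangle\{i\}}$ is an $X$-product for $s$, and $\rho_i$ maps it to a nonzero multiple of $P'$.
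\item Let $p(s)=0$, and let $P'=G^{r-2}_{I_1}*\dots*G^{r-2}_{I_L}$ be an $X$-product for $s^\sigma$. Then $G^r_{I_1}*\dots*G^r_{I_L}$ is an $X$-product for $s$, and $\sigma$ maps it to $L!\,P'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sets $I_c\triangle\{i\}$ are $r$-admissible, and exactly $m_i$ of them contain $i$. So we have an $X$-product for $s$. Substitute $L-m_i$ copies of $z_i$ in it. A term of the shuffle product survives only if each factor whose index omits $i$ receives exactly one copy. Now use
\[
\frac{G^r_I(z_i,u)}{\prod_j(u_j-z_i)}=G^{r-1}_{I\cup\{i\}}(u)\prod_{k\in I}(z_i-z_k)\quad(i\notin I),
\qquad
\frac{G^r_I(u)}{\prod_j(u_j-z_i)}=G^{r-1}_{I\setminus\{i\}}(u)\quad(i\in I).
\]
The resulting constant is nonzero because the points are distinct.

(2) Each of the $L$ factors must receive exactly one copy of $t$, and
\[
G_I^r(t,u)=G_I^{r-2}(u)\prod_{i\in I}(t-z_i)\prod_j(t-u_j)^2.\qedhere
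\]
\end{proof}

\begin{prop}\label{prop:products}
Suppose that $p(s)=0$, or that $p(s)>0$ and $|X|\ge p(s)+r+2$. Then there is a list of tuples $(I_1,\dots,I_L)$, depending only on $s$ and $X$, that index $X$-products forming a basis of $H(s)$ for every choice of distinct points $z_i$.
\end{prop}

\begin{proof}
If $d<0$, take the empty list. If $d\ge0$ and $L=0$, then $p(s)\ge0$ forces $d=0$, and we take the empty product. In all other cases $L\ge1$ and $d\ge0$, so $r\ge-2$. We use lexicographic induction on $(L,r,p(s))$.

\emph{Case 1: $p(s)>0$.} Then $X$ is nonempty. Let $i$ be its least element. The induction hypothesis applies to $s_i^\rho$, and to $s_i^+$ if it is defined, with the set $X\setminus\{i\}$. The resulting basis of $H(s_i^+)=\ker\rho_i$ consists of $X$-products for $s$, since we may add $i$ to $J$. By Lemma \ref{lem:lift}(1), the basis of $H(s_i^\rho)$ lifts, up to nonzero scalars, to $X$-products for $s$. These two lists together form a basis of $H(s)$.

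\emph{Case 2: $p(s)=0$.} By induction and Lemma \ref{lem:lift}(2), there are products for $s$ that map under $\sigma$ to a basis of $H(s^\sigma)$. It remains to find a basis of $\ker\sigma=H(s^-)$. Put $X'=\supp m$, so that $p(s^-)=|X'|-(r+2)$.

If $p(s^-)\ge0$, apply the induction hypothesis to $s^-$ and $X'$. Each basis element has $L-1$ factors, whose indicator vectors sum to $m-\one_{X'}+\one_J$ with $|X'\setminus J|=r+2$. Appending the factor $G^r_{X'\setminus J}=1$ turns it into a product for $s$.

If $p(s^-)<0$, then $|X'|<r+2$. Repeat the operation $s\mapsto s^-$ until $L=0$. The support of $m$ never grows, so the slack decreases at every step. By Lemma \ref{lem:sigma}(1), the space remains equal to $H(s^-)$. At the end the slack is $-2d<0$, so $d>0$ and the space is zero.

No choice made in either case depends on the values $z_i$.
\end{proof}

\begin{cor}\label{cor:onto}
If $p(s)\ge0$, then $\rho_i\colon H(s)\to H(s_i^\rho)$ is surjective for every $i\in Z$.
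\end{cor}

\begin{proof}
Enlarge $Z$ by a set $X$ of at least $p(s)+r+2$ new points, and extend $m$ by zero. The conditions at the new points follow from \eqref{eq:diag}, so neither space changes, and neither does the slack. By Proposition \ref{prop:products}, the target is spanned by $X$-products. These lift by Lemma \ref{lem:lift}(1).
\end{proof}

\subsection{A basis of evaluations}

For $b\in\Z_{\ge0}^Z$ with $\sum b_i=d$, let $\operatorname{ev}_b(P)$ be the value of $P$ when $b_i$ of its variables are set equal to $z_i$ for each $i$. For a datum $s$ and a subset $Y\subseteq Z$ with $|Y|\ge r+1$, define a list $\cB(s,Y)$ of vectors supported on $Y$ by the first of the following rules that applies.
\begin{enumerate}
\item[(i)] If $d=0$, the list consists of the zero vector.
\item[(ii)] If $d<0$, or $r<0$, or $L=0$, the list is empty.
\item[(iii)] If $p(s)<0$, then $\cB(s,Y)=\cB(s^-,Y)$.
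\item[(iv)] Otherwise, let $i=\min Y$ and put
\[
\cB(s,Y)=\cB(s_i^+,Y)\ \sqcup\ \big\{(L-m_i)\one_i+b\ \big|\ b\in\cB(s_i^\rho,Y\setminus\{i\})\big\},
\]
omitting the first part if $m_i=L$.
\end{enumerate}
The recursion terminates, because each step lowers $(r,L,\sum_i(L-m_i))$ lexicographically.

\begin{thm}\label{thm:evaluations}
For every choice of distinct points $z_i$, the functionals $\operatorname{ev}_b$ with $b\in\cB(s,Y)$ form a basis of $H(s)^*$.
\end{thm}

\begin{proof}
We follow the recursion. Cases (i) and (ii) are clear, and (iii) is Lemma \ref{lem:sigma}(1). In case (iv), Lemma \ref{lem:rho} and Corollary \ref{cor:onto} give an exact sequence
\[
0\longrightarrow H(s_i^+)\longrightarrow H(s)\xrightarrow{\ \rho_i\ }H(s_i^\rho)\longrightarrow0.
\]
If $b$ is supported on $Y\setminus\{i\}$, then
\[
\operatorname{ev}_{(L-m_i)\one_i+b}=\prod_{k\ne i}(z_k-z_i)^{b_k}\cdot\operatorname{ev}_b\circ\,\rho_i.
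\]
So, by induction, the second part of the list gives a basis of the annihilator of $H(s_i^+)$, and the first part restricts to a basis of $H(s_i^+)^*$.
\end{proof}

\section{Application I: $\mathfrak{sl}_2$ conformal block divisors}

We identify the weights of $\mathfrak{sl}_2$ of level at most $\ell$ with the integers $0,\dots,\ell$. The bundle is zero if $\sum\lambda_i$ is odd, so assume that $\sum\lambda_i=2d$. Choosing lowest weight vectors gives
\[
V_{\vl}=\C[e_1,\dots,e_n]/(e_1^{\lambda_1+1},\dots,e_n^{\lambda_n+1}),
\]
where $e_\theta^{(i)}$ is multiplication by $e_i$. The weight zero subspace is the degree $d$ part. The coinvariants of a finite-dimensional $\mathfrak{sl}_2$-module are its weight zero subspace modulo the image of $e_\theta$. By (V2), the fiber of $\VV(\mathfrak{sl}_2,\ell,\vl)$ at $z$ is therefore the degree $d$ part of
\[
\C[e_1,\dots,e_n]\Big/\Big(e_1^{\lambda_1+1},\dots,e_n^{\lambda_n+1},\ \sum e_i,\ \big(\sum z_ie_i\big)^{\ell+1}\Big).
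\]
Let $e_i$ act on $\C[x_1,\dots,x_n]$ as $\partial/\partial x_i$. The dual of the fiber is then the space $W_z(\ell,\vl)$ of forms $\Phi$ of degree $d$ in the differences $x_i-x_j$ such that
\[
\deg_{x_i}\Phi\le\lambda_i\ \text{ for all }i,\qquad \deg_y\Phi(x_1+yz_1,\dots,x_n+yz_n)\le\ell.
\]

By Lagrange interpolation, the rule
\begin{equation}\label{eq:lagrange}
\sum_ic_ix_i\longmapsto\sum_ic_i\prod_{j\ne i}(t-z_j)\qquad\Big(\sum_ic_i=0\Big)
\end{equation}
extends to a graded algebra isomorphism from $\C[x_i-x_j]$ to $\cS_{n-2}$. Under it, $\partial/\partial x_i$ becomes the substitution of $z_i$ for one variable, divided by $\prod_{j\ne i}(z_i-z_j)$. The operator $\sum z_i\,\partial/\partial x_i$ becomes the extraction of the coefficient of $t^{n-2}$ in one variable. Both statements compare derivations, and both are immediate on linear forms.

\begin{lem}\label{lem:identify}
Take $Z=[n]$, and for $L\ge\ell$ let $s_L=(n-2,d,L,(L-\lambda_i)_i)$. Then $p(s_L)=0$, and \eqref{eq:lagrange} identifies $W_z(\ell,\vl)$ with $H(s_\ell)$.
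\end{lem}

\begin{proof}
The slack is $Ln-2d-(Ln-2d)=0$. The image of $W_z(\ell,\vl)$ consists of the $P$ that vanish when $\lambda_i+1$ variables equal $z_i$, for each $i$, and in which no monomial has $\ell+1$ exponents equal to $n-2$. An element of $H(s_\ell)$ has the second property, as one sees from the coefficient of $t^{(\ell+1)(n-2)}$ in \eqref{eq:diag}.

Conversely, let $P$ be in the image, and choose $L\ge\ell$ minimal with $P\in H(s_L)$. Such an $L$ exists because \eqref{eq:diag} is void for $L\ge d$. Suppose that $L>\ell$. Then $d\ge L$ and $P(t^{(L)},u)\ne0$. By \eqref{eq:factor}, this polynomial has degree $L(n-2)$ in $t$. So some monomial of $P$ has $L\ge\ell+1$ exponents equal to $n-2$, a contradiction.
\end{proof}

\begin{thm}\label{thm:sl2}
The vectors $e_1^{b_1}\cdots e_n^{b_n}$ with $b\in\cB(s_\ell,[n])$ form a constant frame of $\VV(\mathfrak{sl}_2,\ell,\vl)$. Hence $Q(\DD(\mathfrak{sl}_2,\ell,\vl))$ contains an integral point.
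\end{thm}

\begin{proof}
Under Lemma \ref{lem:identify}, the vector $e_1^{b_1}\cdots e_n^{b_n}$ pairs with $H(s_\ell)$ as a nonzero multiple of $\operatorname{ev}_b$. Apply Theorem \ref{thm:evaluations} and Lemma \ref{lem:frame}.
\end{proof}

\begin{ex}
Let $\ell=1$ and $\vl=(1,\dots,1)$. The frame is the single vector $e_1\cdots e_d$. The corresponding section is the product of the Vandermonde determinants of $z_1,\dots,z_d$ and of $z_{d+1},\dots,z_n$. Its divisor is the expression attached in \cite[Theorem H]{CG} to the Tur\'an graph with these two parts.
\end{ex}

\begin{ex}
Let $\ell=2$ and $\vl=(1,1,2,1,1)$. The recursion gives the frame $e_1e_2e_3$, $e_1e_2e_4$. The space of $\mathfrak{sl}_2$-invariants has dimension three, and $W_z$ is its hyperplane $\Phi(z)=0$. The invariants killed by both frame vectors are the multiples of $(x_1-x_2)(x_3-x_4)(x_3-x_5)$, and this form never lies in $W_z$. The resulting expression is
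\[
\DD(\mathfrak{sl}_2,2,\vl)=[D_{12}]+[D_{34}]+[D_{35}]=\psi_3.
\]
It is a vertex of the simplex $Q(\psi_3)$ of \cite[Theorem D]{CG}.
\end{ex}

\section{Application II: level-one conformal block divisors}

Let $E=\C^{2\ell}$ carry a symplectic form $\omega$, with symplectic basis $a_1,b_1,\dots,a_\ell,b_\ell$. The level-one weights of $\mathfrak{sp}_{2\ell}$ are $\varpi_0=0,\varpi_1,\dots,\varpi_\ell$. The module $V_{\varpi_k}\subseteq\bigwedge^kE$ is spanned by the products of $k$ vectors that span an isotropic subspace.

Fix $\vl\in\{0,\dots,\ell\}^n$, and put $\vec\varpi=(\varpi_{\lambda_1},\dots,\varpi_{\lambda_n})$. The level-one fusion ring of $\mathfrak{sp}_{2\ell}$ is determined by the rule $\varpi_1\cdot\varpi_k=\varpi_{k-1}+\varpi_{k+1}$, where terms with index outside $[0,\ell]$ are dropped. This is also the fusion rule of $\mathfrak{sl}_2$ at level $\ell$. So we have the well-known equality
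\begin{equation}\label{eq:ranks}
\operatorname{rk}\VV(\mathfrak{sp}_{2\ell},1,\vec\varpi)=\operatorname{rk}\VV(\mathfrak{sl}_2,\ell,\vl);
\end{equation}
see \cite{Abe} and \cite[\S5.2]{Fak}. We may again assume that $\sum\lambda_i=2d$.

\subsection{A Pfaffian}

Given distinct $z_1,\dots,z_n$, put
\[
c_{ij}=\frac{x_i-x_j}{z_i-z_j}\quad(i\ne j),\qquad c_{ii}=0.
\]
A decomposable element of $\bigotimes_i\bigwedge^{\lambda_i}E$ is given by vectors $v_1,\dots,v_{2d}\in E$, where $v_\alpha$ belongs to the factor with index $i(\alpha)$. Send it to
\[
\Pf\big(\omega(v_\alpha,v_\beta)\,c_{i(\alpha)i(\beta)}\big)_{1\le\alpha,\beta\le2d}\in\C[x_1,\dots,x_n].
\]
This expression is multilinear, and it vanishes if two vectors in the same factor are equal. It therefore defines a linear map. Let $\Theta_z$ be the restriction of this map to $V_{\vec\varpi}$.

\begin{lem}\label{lem:pfaffian}
The map $\Theta_z$ factors through the fiber of $\VV(\mathfrak{sp}_{2\ell},1,\vec\varpi)$ at $z$.
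\end{lem}

\begin{proof}
The map is invariant under the symplectic group. By (V2), it is enough to show that $\Theta_z\circ\exp(yT_z)$ has degree at most one in $y$.

We may take $e_\theta(v)=\omega(a_1,v)a_1$. Put $\phi_\alpha=\omega(a_1,v_\alpha)$. The operator $\exp(yT_z)$ replaces $v_\alpha$ by $v_\alpha+yz_{i(\alpha)}\phi_\alpha a_1$. This adds $y(z_{i(\alpha)}-z_{i(\beta)})\phi_\alpha\phi_\beta$ to $\omega(v_\alpha,v_\beta)$, and so it adds
\[
y\,(x_{i(\alpha)}-x_{i(\beta)})\,\phi_\alpha\phi_\beta
\]
to the $(\alpha,\beta)$ entry of the matrix. The added matrix is $y$ times a decomposable two-form. Such a form has wedge square zero, so the Pfaffian has degree at most one in $y$.
\end{proof}

\subsection{The frame in type $C$}

\begin{thm}\label{thm:sp}
The bundle $\VV(\mathfrak{sp}_{2\ell},1,\vec\varpi)$ has a constant frame consisting of tensor products of weight vectors. Hence $Q(\DD(\mathfrak{sp}_{2\ell},1,\vec\varpi))$ contains an integral point.
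\end{thm}

\begin{proof}
For $S\subseteq[n]$ of even size, let $S'$ be the first half of $S$ and $S''$ the second half, and put
\[
\Lambda_S=\det(c_{ij})_{i\in S',\,j\in S''},\qquad\Lambda_\varnothing=1.
\]
The substitution $x\mapsto x+yz$ adds $y$ to every entry of this matrix, so $\Lambda_S\in W_z(1,\one_S)$. The coefficient of $\prod_{i\in S'}x_i$ in $\Lambda_S$ is a Cauchy determinant, and is therefore nonzero. By Lemma \ref{lem:identify} and Proposition \ref{prop:products} at level one, \eqref{eq:lagrange} sends $\Lambda_S$ to a nonzero multiple of $G^{n-2}_{[n]\setminus S}$.

Now apply the same two results at level $\ell$. We obtain a list of tuples $(S_1,\dots,S_\ell)$ of even subsets with $\sum_k\one_{S_k}=\vl$, independent of $z$, such that the products $\Lambda_{S_1}\cdots\Lambda_{S_\ell}$ form a basis of $W_z(\ell,\vl)$ for all distinct $z_i$. To each tuple attach the vector
\[
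v(S_1,\dots,S_\ell)=\bigotimes_{i=1}^n\Big(\bigwedge_{k:\ i\in S_k'}a_k\ \wedge\bigwedge_{k:\ i\in S_k''}b_k\Big).
\]
The $i$th factor is a product of $\lambda_i$ vectors spanning an isotropic subspace, so this vector lies in $V_{\vec\varpi}$. The matrix defining $\Theta_z$ on it splits into one block for each $k$, and
\[
\Theta_z\big(v(S_1,\dots,S_\ell)\big)=\pm\Lambda_{S_1}\cdots\Lambda_{S_\ell}.
\]
By Lemma \ref{lem:pfaffian}, these vectors are linearly independent in the fiber at every point of $M_{0,n}$. By \eqref{eq:ranks}, they form a basis there. The last claim is Lemma \ref{lem:frame}.
\end{proof}

\begin{cor}\label{cor:levelone}
For every simple Lie algebra, every level-one conformal block divisor on $\M$ is an effective boundary.
\end{cor}

\begin{proof}
Type $A$ is proved in \cite{Fed13}, and type $C$ is Theorem \ref{thm:sp}. The other types are in \cite{Muk}. They also follow from Corollary \ref{cor:eight} below, since they have at most three nonzero weights of level one.
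\end{proof}

\section{Application III: conformal block divisors with many marked points}

In this section, $\g$ and $\ell$ are arbitrary but fixed, and products of weights are taken in the fusion ring. We first determine the limit of $\nabla(\{i\},\{j\})$ when the weight $\lambda_j$ occurs many times, and we show that the limit is strictly negative. This leaves enough room to write down a dominating weighting.

\subsection{The limiting defect of a pair}

For a nonzero element $X=\sum X_\mu\mu$ of the fusion ring with all $X_\mu\ge0$, and for $\gamma\in P_\ell$, put
\[
\bar h(X)=\frac1{q(X)}\sum_\mu X_\mu q_\mu h_\mu,\qquad
\epsilon(X,\gamma)=\bar h(X)+h_\gamma-\bar h(X\gamma).
\]
The function $\epsilon$ is bounded, and it is symmetric on $P_\ell\times P_\ell$. Moreover, $\epsilon(X,\gamma)$ is the average of the numbers $\epsilon(\mu,\gamma)$ with weights $X_\mu q_\mu/q(X)$.

For $\nu\in P_\ell$, consider the Markov chain on $P_\ell$ with transition probabilities
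\[
\Pi_\nu(\mu,\tau)=\frac{N_{\mu\nu}^{\tau}\,q_\tau}{q_\mu q_\nu}.
\]
Since $N_{\mu\nu}^\tau=N_{\tau\nu^*}^\mu$, the positive measure $(q_\mu^2)_\mu$ is stationary. Hence every state is recurrent.

\begin{lem}\label{lem:limit}
Consider a sequence of nonzero bundles $\VV(\g,\ell,\vl)$, each with two chosen points $i\ne j$ of fixed weights $\lambda$ and $\nu$. Suppose that the number of points of weight $\nu$ tends to infinity. Then the functions of (V4) satisfy $\nabla(\{i\},\{j\})\to-\epsilon(\lambda,\nu)$.
\end{lem}

\begin{proof}
Let $k$ be the number of points other than $i$ that have weight $\nu$. Compute the rank by starting from $\lambda$, multiplying by these $k$ weights with the point $j$ first, and then multiplying by all remaining weights. Along a path from $\lambda$ to $\tau$ of length $k$, the product of the fusion coefficients is $q_\lambda q_\nu^k/q_\tau$ times the probability of the path under $\Pi_\nu$. Therefore $f(\{i,j\})$ is an average, over endpoints $\tau$ with $\Pi_\nu^k(\lambda,\tau)>0$, of the numbers
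\[
\sum_\mu h_\mu\,\Pi_\nu(\lambda,\mu)\,\frac{\Pi_\nu^{k-1}(\mu,\tau)}{\Pi_\nu^{k}(\lambda,\tau)}.
\]
The states reachable from $\lambda$ form a finite irreducible chain. Suppose that $\Pi_\nu(\lambda,\mu)>0$. By the convergence theorem for periodic chains, the numerator and denominator of the fraction both differ by $o(1)$ from the period times the stationary probability of $\tau$. The fraction thus tends to $1$, uniformly in $\tau$. It follows that $f(\{i,j\})\to\bar h(\lambda\nu)$.
\end{proof}

The next lemma is where the simplicity of $\g$ is used.

\begin{lem}\label{lem:strict}
If $\lambda,\nu\in P_\ell$ are nonzero, then $\epsilon(\lambda,\nu)>0$.
\end{lem}

\begin{proof}
Apply (V4) on $\overline{M}_{0,4}$, multiply by $q_\mu$, and sum over the fourth weight $\mu$. Using $\sum_\mu q_\mu N_{\gamma\mu}^{\tau^*}=q_\gamma q_\tau$, we obtain
\begin{equation}\label{eq:four}
\epsilon(\alpha,\gamma)+\epsilon(\beta,\gamma)-\epsilon(\alpha\beta,\gamma)
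=\sum_{\mu\in P_\ell}\frac{q_\mu}{q_\alpha q_\beta q_\gamma}\deg\VV(\g,\ell,(\alpha,\beta,\gamma,\mu)).
\end{equation}
Every term on the right is nonnegative by (V1). By averaging and induction, $\epsilon(\alpha^k,\gamma)\le k\,\epsilon(\alpha,\gamma)$ for all $k\ge1$. Since $\epsilon$ is bounded, it follows that $\epsilon\ge0$.

Suppose that $\epsilon(\lambda,\nu)=0$. The same inequality gives $\epsilon(\alpha,\nu)=0$ for every weight $\alpha$ occurring in a power of $\lambda$. By symmetry, $\epsilon(\alpha,\beta)=0$ whenever, in addition, $\beta$ occurs in a power of $\nu$. If $\alpha$ occurs in a power of $\lambda$, then so does $\alpha^*$, because the chain $\Pi_\lambda$ can return from $\alpha$ to $0$. Now \eqref{eq:four}, applied to $(\alpha,\alpha^*,\beta)$, gives
\begin{equation}\label{eq:degzero}
\deg\VV(\g,\ell,(\alpha,\alpha^*,\beta,\beta^*))=0
\end{equation}
for all such $\alpha$ and $\beta$.

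Take $\alpha$ and $\beta$ to be the largest integer multiples of $\lambda$ and $\nu$ in the weight lattice that lie in $P_\ell$. These exist because $(\mu,\theta)>0$ for every nonzero dominant $\mu$. They occur in powers of $\lambda$ and $\nu$. Indeed, if three weights have total level at most $2\ell$, then the image of $T_z^{\ell+1}$ has no component of weight zero. By (V2), the Cartan component of a tensor product therefore survives in the fusion product whenever it lies in $P_\ell$. By maximality, $(\alpha,\theta)>\ell/2$ and $(\beta,\theta)>\ell/2$.

A globally generated bundle of degree zero on $\overline{M}_{0,4}$ is trivial. By \eqref{eq:degzero}, the kernel of the map in (V1) is then the same subspace at every point. Consider the functional
\[
\Psi(v_1\otimes v_2\otimes v_3\otimes v_4)=\langle v_1,v_2\rangle\langle v_3,v_4\rangle,
\]
where the brackets are the invariant pairings. At the boundary point $D_{12}$, it is the restriction of the product of the two-point conformal blocks of the two components, so it kills that kernel. By (V2), $\Psi\circ\exp(yT_z)$ has degree at most $\ell$ in $y$ for all distinct $z_i$. On the other hand, this function is
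\[
\big\langle\exp(y(z_1-z_2)e_\theta)v_1,v_2\big\rangle\,\big\langle\exp(y(z_3-z_4)e_\theta)v_3,v_4\big\rangle.
\]
For suitable vectors it has degree $(\alpha,\theta)+(\beta,\theta)>\ell$. This is a contradiction.
\end{proof}

\subsection{A dominating weighting}

\begin{thm}\label{thm:large}
There is an integer $n_0=n_0(\g,\ell)$ with the following property. If $n\ge n_0$, all $\lambda_i$ are nonzero, and $\VV(\g,\ell,\vl)\ne0$, then $\DD(\g,\ell,\vl)$ has a boundary expression with all coefficients positive. Consequently, $\DD(\g,\ell,\vl)$ is an effective boundary for every $\vl$ with at least $n_0$ nonzero entries.
\end{thm}

\begin{proof}
The second statement follows from the first by (V1), because forgetful maps pull effective boundaries back to effective boundaries. Suppose that the first statement fails along a sequence with $n\to\infty$. After passing to a subsequence, the multiplicity of each weight is either constant or tends to infinity. Call a marked point \emph{rare} if its weight is of the first kind. Let $\varrho$ be the number of rare points, which is constant, and let $\varrho_I$ be the number of rare points in $I$.

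Let $M$ and $\eta>0$ be the largest and smallest values of $h_\mu$ for nonzero $\mu\in P_\ell$. The function $f$ of (V4) satisfies $0\le f\le M$ and $f(i)\ge\eta$. Put $b_i=f(i)+M(\varrho-1)$ if $i$ is rare and $b_i=f(i)$ otherwise, and write $b(I)=\sum_{i\in I}b_i$. Define
\[
w_{ij}=\frac{b_i+b_j}{n-2}-\frac{b([n])}{(n-1)(n-2)}-
\begin{cases}M&\text{if $i$ and $j$ are both rare,}\\0&\text{otherwise.}\end{cases}
\]
For $|I|=k$, summing over the cut gives
\begin{equation}\label{eq:cut}
\w(\delta(I))=\frac{(n-k)(n-k-1)\,b(I)+k(k-1)\,b(I^c)}{(n-1)(n-2)}-M\varrho_I(\varrho-\varrho_I).
\end{equation}
This equals $f(I)$ when $k=1$. By Lemma \ref{lem:dominate}, we reach a contradiction once we show that $\w(\delta(I))>f(I)$ for all $I$ with $2\le k\le n/2$ and all large $n$ in the sequence.

For $k\le n/2$, the coefficient of $b(I)$ in \eqref{eq:cut} is at least $1/4$, so $\w(\delta(I))\ge k\eta/4-M\varrho^2$. This exceeds $M$ when $k$ is larger than a constant $k_0$. For $2\le k\le k_0$, we have uniformly
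\[
\w(\delta(I))\ge\sum_{i\in I}f(i)+M\varrho_I(\varrho_I-1)-o(1).
\]
If $\varrho_I\ge2$, this again exceeds $M$ for large $n$.

Suppose that $\varrho_I\le1$. List $I$ as $i_1,\dots,i_k$, with the rare point first if there is one, and put $A_j=\{i_1,\dots,i_{j-1}\}$. Then
\[
f(I)-\sum_{i\in I}f(i)=\sum_{j=2}^k\nabla(A_j,\{i_j\}).
\]
By Lemmas \ref{lem:limit} and \ref{lem:strict}, the term with $j=2$ is at most $-\epsilon_0+o(1)$, where $\epsilon_0>0$ is the minimum of $\epsilon$ on pairs of nonzero weights. For $j>2$, let $C$ be the set of points outside $A_j$ with the same weight as $i_j$. By symmetry and \eqref{eq:F},
\[
|C|\cdot\nabla(A_j,\{i_j\})\le\nabla(A_j,C)\le M.
\]
Since $|C|\to\infty$, each of these terms is at most $o(1)$. Hence $\w(\delta(I))-f(I)\ge\epsilon_0-o(1)$, as needed.
\end{proof}

\begin{rem}
In the first statement of Theorem \ref{thm:large}, the affine space of boundary expressions meets the interior of the nonnegative orthant. So $Q(\DD(\g,\ell,\vl))$ has the largest possible dimension, $\binom{n-1}{2}-1$. The divisor is also big, because the boundary supports an ample divisor.
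\end{rem}

\section{Application IV: divisors with few types of marked points}

\subsection{Merging interchangeable points}

Let $f$ be an F-nef split function that is invariant under all permutations of a subset $C\subseteq[n]$ of size $m\ge2$. Let $f_j$ be its value on the $j$-element subsets of $C$. Define $\gamma_2,\dots,\gamma_m$ by
\begin{equation}\label{eq:gamma}
f_j=jf_1-j(j-1)\gamma_j,
\end{equation}
and put $\gamma_1=\gamma_2$. Take $K\subseteq C$ with $|K|=j\ge3$. Repeated use of \eqref{eq:F} gives $\sum_{i\in K}\nabla(K^c,\{i\})\le\nabla(K^c,K)$, that is, $j(f_{j-1}-f_j-f_1)\le-2f_j$. In terms of \eqref{eq:gamma}, this says $\gamma_j\le\gamma_{j-1}$. Hence
\begin{equation}\label{eq:mono}
\gamma_1\ge\gamma_2\ge\dots\ge\gamma_m.
\end{equation}

\begin{lem}\label{lem:convex}
Let $J\subseteq[n]\setminus C$, and let $\phi(k)=f(J\cup K)$ for $K\subseteq C$ with $|K|=k$. For $0\le k\le m$,
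\[
\phi(k)\le\frac{m-k}{m}\,\phi(0)+\frac km\,\phi(m)+k(m-k)\gamma_m.
\]
\end{lem}

\begin{proof}
We use induction on $m$. The cases $k=0$ and $k=m$ are equalities. Replacing $J$ by $[n]\setminus(C\cup J)$ interchanges $k$ and $m-k$. So we may assume that $1\le k\le j$, where $j=m-k$. Inequality \eqref{eq:F} for the sets $J$, $K$, $C\setminus K$ reads
\[
\phi(k)+\phi(j)\le\phi(0)+\phi(m)+f_k+f_j-f_m.
\]
We also have
\[
j\phi(k)\le(j-k)\phi(0)+k\phi(j)+jk(j-k)\gamma_j.
\]
This is trivial if $k=j$, and otherwise it is the induction hypothesis for a $j$-element subset of $C$. Add $k$ times the first inequality to the second. The terms with $\phi(j)$ cancel, leaving
\[
m\phi(k)\le j\phi(0)+k\phi(m)+k\big[f_k+f_j-f_m+j(j-k)\gamma_j\big].
\]
By \eqref{eq:gamma}, the bracket equals $m(m-1)\gamma_m-(k-1)(k\gamma_k+j\gamma_j)$. By \eqref{eq:mono}, this is at most $m(m-k)\gamma_m$. Dividing by $m$ proves the lemma.
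\end{proof}

Let $\bar f$ be the split function on $([n]\setminus C)\cup\{*\}$ obtained by treating $C$ as a single point $*$. It is again F-nef.

\begin{prop}\label{prop:ascent}
If some weighting dominates $\bar f$, then some weighting dominates $f$.
\end{prop}

\begin{proof}
Let $\bar\w$ dominate $\bar f$. Put
\[
w_{ij}=\begin{cases}\bar w_{ij}&\text{if }i,j\notin C,\\ \bar w_{*j}/m&\text{if }i\in C,\ j\notin C,\\ \gamma_m&\text{if }i,j\in C.\end{cases}
\]
For $J\subseteq[n]\setminus C$ and $K\subseteq C$ with $|K|=k$, we have
\[
\w(\delta(J\cup K))=\frac{m-k}{m}\,\bar\w(\delta(J))+\frac km\,\bar\w(\delta(J\cup\{*\}))+k(m-k)\gamma_m.
\]
By Lemma \ref{lem:convex}, this is at least $f(J\cup K)$. Equality is clear for a singleton outside $C$. For a singleton in $C$, the right side is $f_m/m+(m-1)\gamma_m=f_1$.
\end{proof}

\subsection{The strong F-conjecture for Young subgroups}

\begin{thm}\label{thm:young}
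Let $[n]=C_1\sqcup\dots\sqcup C_k$ be a partition into nonempty sets, and let $D$ be an F-nef rational divisor class invariant under the permutations of each $C_j$. Suppose that $k\le8$, or that the pullback of $D$ under the attaching map $\overline{M}_{0,k}\to\M$ of this partition is an effective boundary. Then $D$ is an effective boundary.
\end{thm}

\begin{proof}
By averaging, we can write $D=D(f)$ with $f$ invariant. Merge the sets $C_j$ one after another. Each step preserves F-nefness and the invariance under the sets not yet merged. We end with an F-nef split function $\bar f$ on $k$ points.

If $k\le3$, then $\bar f$ is itself the cut function of a weighting. If $k\ge4$, then $D(\bar f)$ is the pullback of $D$ under the attaching map. It is an effective boundary, either by hypothesis or by Theorem \ref{thm:FM}. In all cases some weighting dominates $\bar f$. Apply Proposition \ref{prop:ascent} to undo the merges, and then Lemma \ref{lem:dominate}.
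\end{proof}

\begin{cor}\label{cor:eight}
If the nonzero weights among $\lambda_1,\dots,\lambda_n$ take at most eight distinct values, then $\DD(\g,\ell,\vl)$ is an effective boundary.
\end{cor}

\begin{proof}
By (V1), we may forget the points of weight zero. If fewer than four points remain, the divisor is zero. Otherwise, apply Theorem \ref{thm:young} to the partition of the points by weight.
\end{proof}

\begin{rem}\label{rem:remaining}
Suppose that Fedorchuk's question has a negative answer for some $(\g,\ell)$. By Theorems C and D, $\g$ has rank at least two and $\ell\ge2$. By Theorem E, there are only finitely many counterexamples with all weights nonzero, and each involves at least nine distinct weights.

In a counterexample with $n$ minimal, the weights are moreover pairwise distinct. Indeed, by (V3) and (V4), merging two points turns a conformal block divisor into a nonnegative combination of conformal block divisors on $\overline{M}_{0,n-1}$. If the two points had equal weights, Proposition \ref{prop:ascent} would then apply. We do not know whether such a counterexample exists.
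\end{rem}

\begin{thebibliography}{99}

\bibitem{Abe} T. Abe, \emph{Strange duality for parabolic symplectic bundles on a pointed projective line}, Int. Math. Res. Not. IMRN (2008), rnn121.

\bibitem{Ale} V. Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

\bibitem{Bea} A. Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. \textbf{9} (1996), 75--96.

\bibitem{BGM} P. Belkale, A. Gibney and S. Mukhopadhyay, \emph{Vanishing and identities of conformal blocks divisors}, Algebr. Geom. \textbf{2} (2015), 62--90.

\bibitem{CLM} S. Capparelli, J. Lepowsky and A. Milas, \emph{The Rogers--Selberg recursions, the Gordon--Andrews identities and intertwining operators}, Ramanujan J. \textbf{12} (2006), 379--397.

\bibitem{CT} A.-M. Castravet and J. Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. \textbf{142} (2006), 1479--1498.

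\bibitem{CG} I. Cavey and D. Genlik, \emph{Polytopes of effective boundary expressions of divisors on $\M$}, arXiv:2608.18533.

\bibitem{Fak} N. Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. \textbf{564} (2012), 145--176.

\bibitem{Fed13} M. Fedorchuk, \emph{New nef divisors on $\M$}, arXiv:1308.5993.

\bibitem{Fed14} M. Fedorchuk, \emph{Semiampleness criteria for divisors on $\M$}, arXiv:1407.7839.

\bibitem{FM} M. Fedorchuk and A. Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

\bibitem{FSV} B. Feigin, V. Schechtman and A. Varchenko, \emph{On algebraic equations satisfied by hypergeometric correlators in WZW models. II}, Comm. Math. Phys. \textbf{170} (1995), 219--247.

\bibitem{FS} B. Feigin and A. Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. \textbf{28} (1994), 55--72.

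\bibitem{GKM} A. Gibney, S. Keel and I. Morrison, \emph{Towards the ample cone of $\overline{M}_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002), 273--294.

\bibitem{KM} S. Keel and J. McKernan, \emph{Contractible extremal rays on $\M$}, in Handbook of Moduli, Vol.~II, International Press, 2013, 115--130.

\bibitem{MOP} A. Marian, D. Oprea and R. Pandharipande, \emph{The first Chern class of the Verlinde bundles}, Proc. Sympos. Pure Math. \textbf{90} (2015), 87--111.

\bibitem{Muk} S. Mukhopadhyay, \emph{Remarks on level-one conformal blocks divisors}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 179--182.

\bibitem{Pix} A. Pixton, \emph{A nonboundary nef divisor on $\overline{M}_{0,12}$}, Geom. Topol. \textbf{17} (2013), 1317--1324.

\bibitem{Rul} W. Rulla, \emph{Effective cones of quotients of moduli spaces of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3219--3237.

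\bibitem{SX} B. Sturmfels and Z. Xu, \emph{Sagbi bases of Cox--Nagata rings}, J. Eur. Math. Soc. \textbf{12} (2010), 429--459.

\end{thebibliography}

\end{document}
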